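\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}_1}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}
\newcommand{\w}{\mathbf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Splitting involutive knot Floer homology]{Involutive knot Floer homology splits into snakes, local systems and double squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

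\begin{abstract}
We classify bigraded free chain complexes over $\F[U,V]/(UV)$ with a conjugation symmetry that squares to Sarkar's map, up to homotopy equivalences that respect the symmetry modulo $(U,V)$. In this sense the involutive knot Floer complex of every nullhomologous knot is a unique direct sum of involutive snake complexes, involutive local systems and double squares. This is an equivariant form of Popovi\'c's splitting theorem. It gives a normal form for every element of the horizontal almost local equivalence group of Kang and Park. The splitting is equivariant up to homotopy whenever $\HFKhat$ in Alexander grading zero avoids consecutive Maslov gradings. Without that hypothesis, we show that the classification up to homotopy is wild.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{OS04,Ras03} assigns to a nullhomologous knot a bigraded chain complex over $\F[U,V]$. Working over $\F=\F_2$, Hendricks and Manolescu \cite{HM17} equipped this complex with a conjugation symmetry $\iota_K$. It exchanges $U$ and $V$, and its square is the basepoint-moving map of Sarkar \cite{Sar15,Zem17}. The symmetry carries information that the complex alone does not. For instance, it computes the involutive Floer homology of large surgeries \cite{HM17}, and it detects rationally slice knots of infinite concordance order \cite{HKPS22}.

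\medskip

If the symmetry is ignored, the structure of the complex over $\R=\F[U,V]/(UV)$ is understood. Following work of Petkova \cite{Pet13} and of Dai, Hom, Stoffregen and Truong \cite{DHST21}, Popovi\'c \cite[Theorem 1.1]{Pop23} proved that it is a unique direct sum of snake complexes and local systems. Versions in terms of immersed curves appear in \cite{HRW24,KWZ23,Han23}, and Lipshitz \cite{Lip26} observed that the splitting is an instance of a theorem of Bondarenko. However, $\iota_K$ need not respect any such splitting, as the figure-eight knot already shows.

Much less is known about the pair $(\CFK_{\R},\iota_K)$. Normal forms for thin knots and $L$-space knots were found in \cite{HM17}. Guth and Kang \cite{GK24} compared its splittings with those of the bordered invariant of the complement. Hom, Kang, Park and Stoffregen \cite{HKPS22} introduced the \emph{almost} setting, in which maps commute with $\iota_K$ modulo $(U,V)$. Kang and Park \cite{KP22} defined an almost local equivalence group $\mathfrak I^U_K$ and showed that it is totally ordered modulo the figure-eight knot. We give a complete classification in the almost setting, up to homotopy equivalence and not only up to local equivalence. Write $\approx$ for a homotopy equivalence over $\R$ whose induced map on $\HFKhat$ commutes with the involutions.

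\begin{theorem}\label{thm:main}
Let $K$ be a nullhomologous knot in a closed oriented $3$-manifold $Y$, and let $\mathfrak s$ be a self-conjugate $\mathrm{Spin}^c$ structure. Then
\[
(\CFK_{\R}(Y,K,\mathfrak s),\iota_K)\approx S_1\oplus\dots\oplus S_m\oplus L_1\oplus\dots\oplus L_k\oplus Q_1\oplus\dots\oplus Q_l,
\]
where the $S_i$ are involutive snake complexes, the $L_i$ are involutive local systems (Def.~\ref{def:summands}), and the $Q_i$ are double squares (Def.~\ref{def:double}). Each summand is indecomposable, and the list of summands is unique up to order.
\end{theorem}

Nullhomologous links enter through their knotifications \cite{OS04}. If $\mathfrak s\ne\bar{\mathfrak s}$, conjugation only identifies the complexes of $\mathfrak s$ and $\bar{\mathfrak s}$. In $S^3$ the theorem takes the following form.

\begin{corollary}\label{cor:S3}
For a knot $K\subset S^3$ we have $m=1$, and $S_1$ is an involutive standard complex which depends only on the concordance class of $K$. Every class in $\mathfrak I^U_K$ contains exactly one involutive standard complex.
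\end{corollary}

One would like to replace $\approx$ by an equivalence that commutes with $\iota_K$ up to homotopy over $\R$. Part of this is always possible, and all of it is possible under a condition on gradings.

\begin{theorem}\label{thm:exact}
The splitting in Theorem~\ref{thm:main} can be chosen so that its projections commute with $\iota_K$ up to homotopy modulo $U$, and also up to homotopy modulo $V$.

Suppose that the part of $\HFKhat(Y,K,\mathfrak s)$ in Alexander grading zero is never nonzero in two consecutive Maslov gradings. Then the projections can be chosen to commute with $\iota_K$ up to homotopy over $\R$, and the list of summands determines $(\CFK_{\R},\iota_K)$ up to equivariant homotopy equivalence.
\end{theorem}

In general, the formal properties of $\iota_K$ allow no such classification. The next theorem shows that it would contain the classification of pairs of matrices.

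\begin{theorem}\label{thm:wild}
For each pair $(A,B)$ of $n\times n$ matrices over $\F$ there is an $\iota_K$-complex $D(A,B)$ over $\F[U,V]$, with the homology of a knot in $S^3$, such that the following hold.
\begin{enumerate}
\item The underlying complex, with its involution modulo $(U,V)$, depends up to isomorphism only on $n$.
\item The reductions of $D(A,B)$ and $D(A',B')$ modulo $UV$ are equivariantly homotopy equivalent if and only if $(A,B)$ and $(A',B')$ are simultaneously conjugate.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:wild} is algebraic. We do not determine which of these complexes, or which of the summands in Theorem~\ref{thm:main}, are realized by knots.

\subsection*{Organization}
Section~\ref{sec:background} fixes conventions and translates the problem into linear algebra. Section~\ref{sec:summands} constructs the summands. Section~\ref{sec:classify} proves the algebraic classification, and Section~\ref{sec:top} deduces the results about knots. Section~\ref{sec:rep} describes what the proof owes to representation theory. Section~\ref{sec:examples} proves Theorem~\ref{thm:wild}.

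\section{Background on involutive knot Floer complexes}\label{sec:background}

Throughout, $\F$ is a field of characteristic $2$, and $\F=\F_2$ in statements about knots. Section~\ref{sec:matrix} is valid over every field.

\subsection{Complexes}
A \emph{complex} over $\F[U,V]$, $\R$ or $\F[U]$ is finitely generated, free and $\Z\oplus\Z$ graded, with $\gr(U)=(-2,0)$, $\gr(V)=(0,-2)$ and $\gr(\partial)=(-1,-1)$. Maps preserve $\gr=(\gr_U,\gr_V)$ unless we say otherwise. For $s=(i,j)$ put $\bar s=(j,i)$, and call $s$ \emph{diagonal} if $s=\bar s$. A map is \emph{skew} if it exchanges the actions of $U$ and $V$ and sends bigrading $s$ to $\bar s$.

A hat denotes reduction modulo $(U,V)$. Arrows of length $0$ can be cancelled without changing the homotopy type \cite[Section 2.1]{Pop23}, so \emph{we always assume that $\hat\partial=0$}. Homotopic maps then have the same reduction, and a chain map $f$ is an isomorphism if and only if $\hat f$ is. In particular, homotopy equivalences are isomorphisms. Let $\Phi$ and $\Psi$ be the derivatives of the matrix of $\partial$ with respect to $U$ and $V$. Let $\phi,\psi\colon\hat C\to\hat C$ be their constant terms, that is, the coefficients of $U$ and $V$ in $\partial$.

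\begin{definition}
An \emph{$\iota_K$-complex} is a complex over $\F[U,V]$ with $\gr_U\equiv\gr_V \pmod 2$, together with a skew chain isomorphism $\iota$ such that $\iota^2\simeq1+\Phi\Psi$.

An \emph{involutive complex} is a complex over $\R$ with a skew chain isomorphism $\iota$ such that $\hat\iota^2=1+\phi\psi$. We write $C\approx C'$ if there is a chain isomorphism $f$ with $\hat f\hat\iota=\hat\iota'\hat f$. If $f\iota\simeq\iota'f$ through a skew-linear homotopy, we call $f$ an \emph{equivariant homotopy equivalence}.
\end{definition}

The reduction of an $\iota_K$-complex modulo $UV$ is an involutive complex. Unlike \cite{Zem19}, we impose no condition on homology. We say that $C$ has the \emph{homology of a knot in $S^3$} if $H_*(C/V)/\text{torsion}\cong\F[U]$, generated in $\gr_V=0$, and likewise with $U$ and $V$ exchanged.

The topological input is the following result of \cite{HM17,Zem17}; see also \cite[Sections 1 and 2]{Zem19}. For $(Y,K,\mathfrak s)$ as in Theorem~\ref{thm:main}, after a common rational shift of both gradings, $(\CFK_{\F[U,V]}(Y,K,\mathfrak s),\iota_K)$ is an $\iota_K$-complex, well defined up to equivariant homotopy equivalence.

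\subsection{Filtrations}
A \emph{filtration} of a finite-dimensional space $W$ by a totally ordered set $(I,\prec)$ is a family $F_i=\bigoplus_{j\preceq i}X_j$ coming from some decomposition $W=\bigoplus_{j\in I}X_j$. We write $F_{\prec i}=\sum_{j\prec i}F_j$ and $W^i=F_i/F_{\prec i}$. We give $\Z$ the reverse of the order used in \cite{DHST21}:
\[
1\prec2\prec3\prec\dots\prec0\prec\dots\prec-3\prec-2\prec-1 .
\]

\begin{definition}
A \emph{paired space} is a finite-dimensional bigraded space $W=\bigoplus W_s$, with a filtration of each $W_s$ by $(\Z,\prec)$ and isomorphisms
\[
d_r\colon W_s^{-r}\to W^r_{s+(2r-1,-1)}\qquad(r\ge1).
\]
Morphisms are filtered maps that commute with the $d_r$. We write $\phi$ for the composite $W\to W^{-1}\to W^1\subset W$. We call $W$ \emph{short} if $W^i=0$ for $i\neq\pm1$.
\end{definition}

If $D$ is a complex over $\F[U]$, then $\hat D$ is naturally a paired space, with
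\[
F_r=\{\hat y: U^ry\in\im\partial\},\quad F_0=\{\hat x:\partial x=0\},\quad F_{-r}=\{\hat x:\partial x\in U^rD\}
\]
and with $d_r$ induced by $U^{-r}\partial$. Indeed, by Smith normal form $D$ has a homogeneous basis consisting of pairs $x,y$ with $\partial x=U^ry$, and of unpaired cycles. These lie in levels $-r$, $r$ and $0$ respectively. In particular, $\hat D^0$ is the reduction of $H_*(D)/\text{torsion}$.

\begin{lemma}\label{lem:lift}
Every morphism of paired spaces $g\colon\hat D\to\hat D'$ lifts to a chain map.
\end{lemma}
\begin{proof}
Take a basis as above. Send each unpaired cycle $x$ to a cycle lifting $g\hat x$. For a pair $\partial x=U^ry$, choose a lift $x'$ of $g\hat x$ with $\partial x'=U^ry'$. Then $g\hat y+\hat y'\in F_{\prec r}$, so it equals $\hat y''$ for some $x'',y''$ with $\partial x''=U^{r-1}y''$. (Take $x''=y''=0$ if $r=1$.) Send $x$ to $x'+Ux''$ and $y$ to $y'+y''$.
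\end{proof}

\begin{lemma}\label{lem:short}
A graded map of paired spaces that commutes with $\phi$ is a morphism, provided that its source or its target is short.
\end{lemma}
\begin{proof}
For $i\ne-1$ we have $\im\phi\subset F_i\subset\ker\phi$, with equalities in a short space. Hence the map is filtered. Compatibility with $d_r$ is vacuous for $r\ge2$.
\end{proof}

Following an idea of Kang and Park \cite{KP22}, we discard the vertical arrows and recover them from the involution.

\begin{definition}
A \emph{twisted space} is a paired space $W$ with a linear bijection $\iota$ such that $\iota W_s=W_{\bar s}$ and $\iota^2=1+\varsigma$, where $\psi=\iota\phi\iota^{-1}$ and $\varsigma=\phi\psi$. Morphisms are morphisms of paired spaces that commute with $\iota$.
\end{definition}

The map $\varsigma$ commutes with $\iota$. Conjugating $\phi\varsigma=0$ and $\varsigma\psi=0$ gives $\psi\varsigma=0$ and $\varsigma\phi=0$. Thus $\iota^2\phi=\phi=\phi\iota^2$, and it follows that $\iota\psi\iota^{-1}=\phi$ and $\varsigma=\psi\phi$.

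Given a twisted space, split its filtration and regard the $d_r$ as endomorphisms of $W$. Then $d_rd_{r'}=0$ and $d_1=\phi$. Define
\begin{equation}\label{eq:CW}
C(W)=W\otimes\R,\qquad \partial=\sum_{r\ge1}\bigl(U^rd_r+V^r\iota d_r\iota^{-1}\bigr),
\end{equation}
and extend $\iota$ to a skew map. We have $\varsigma d_r=\psi\phi d_r=0$ and $d_r\varsigma=d_r\phi\psi=0$. So $\iota^2$ commutes with each $d_r$, the map $\iota$ is a chain map, and $C(W)$ is an involutive complex.

\begin{lemma}\label{lem:dictionary}
For an involutive complex $C$, the paired structure coming from $C/V$ makes $(\hat C,\hat\iota)$ a twisted space. Every morphism of twisted spaces $\hat C\to\hat C'$ lifts to a chain map. The assignment $C\mapsto\hat C$ is a bijection from $\approx$-classes of involutive complexes to isomorphism classes of twisted spaces, and it preserves direct sums.
\end{lemma}
\begin{proof}
Since $\iota$ is a skew chain map, $\hat\iota\phi=\psi\hat\iota$. This gives the first claim. By Lemma~\ref{lem:lift}, a morphism $g$ lifts to $f\colon C/V\to C'/V$. The chain map $\iota'f\iota^{-1}\colon C/U\to C'/U$ also reduces to $g$. As $\R$ is the fibre product of $\F[U]$ and $\F[V]$ over $\F$, the two lifts glue to a chain map $C\to C'$. This proves the second claim and injectivity. Surjectivity follows from \eqref{eq:CW}.
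\end{proof}

\section{Involutive snake complexes and local systems}\label{sec:summands}

\subsection{Squares}
The failure of $\hat\iota$ to have order two will be accounted for by squares of side one, in two ways. Both occur for thin knots \cite[Section 8]{HM17}.

\begin{definition}\label{def:double}
The \emph{double square} $Q(s)$ has generators $a,b,c,e,a',b',c',e'$ with $\gr(a)=s$ and $\gr(a')=\bar s$. Its differential is $\partial a=Ub+Vc$, $\partial b=Ve$, $\partial c=Ue$, and likewise with primes. Its involution is
\[
a\mapsto a',\quad a'\mapsto a+e,\quad b\leftrightarrow c',\quad c\leftrightarrow b',\quad e\leftrightarrow e'.
\]
\end{definition}

The second way is to attach single squares to a space with a true involution. An idempotent records where they go.

\begin{definition}
A \emph{flat space} is a paired space $Z$ together with
\begin{enumerate}
\item a linear map $\tau$ with $\tau Z_s=Z_{\bar s}$, $\tau^2=1$ and $\phi\tau\phi=0$, and
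\item a graded idempotent $E$ on $H(Z)=\ker(1+\tau)/\im(1+\tau)$.
\end{enumerate}
Only diagonal bigradings contribute to $H(Z)$.
\end{definition}

Given a flat space, choose a space $A$ in diagonal bigradings and graded maps $x\colon A\to Z$ and $\xi\colon Z\to A$ such that
\begin{equation}\label{eq:xxi}
\tau x=x,\qquad\xi\tau=\xi,\qquad\xi x=1,\qquad x\xi\text{ induces }E.
\end{equation}
For example, split $H(Z)$ off $(Z,\tau)$ as a direct summand and take $A=\im E$. Let $Z^\sharp$ be the direct sum of $Z$ and four copies of $A$, with inclusions $a,b,c,e$ of degrees $(0,0)$, $(1,-1)$, $(-1,1)$, $(0,0)$. The four copies form a short paired space with $\phi a=b$ and $\phi c=e$. Put
\begin{equation}\label{eq:sharp}
\iota a=a+x,\quad\iota b=c,\quad\iota c=b,\quad\iota e=e,\quad\iota z=\tau z+e\xi z\quad(z\in Z).
\end{equation}
Both $1+\iota^2$ and $\phi\iota\phi\iota^{-1}$ send $a$ to $e$ and kill $b,c,e$ and $Z$. So $Z^\sharp$ is a twisted space, and it satisfies $\iota\varsigma=\varsigma$. Lemma~\ref{lem:untwist} will show that its isomorphism class does not depend on the choices.

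\subsection{Shapes}\label{sec:shapes}
Consider a finite connected graph whose vertices have bigradings. Suppose that each vertex meets exactly one \emph{horizontal attachment}, which is one of the following:
\begin{itemize}
\item an \emph{arrow} $v\to w$ of length $r\ge1$, with $\gr(w)=\gr(v)+(2r-1,-1)$;
\item a \emph{free end}, which is attached to one vertex only.
\end{itemize}
Suppose also that each vertex meets exactly one \emph{conjugate attachment}, which is one of the following:
\begin{itemize}
\item a \emph{swap}, an undirected edge between bigradings $s$ and $\bar s\ne s$;
\item an \emph{$\omega$-arrow}, a directed edge between distinct vertices in the same diagonal bigrading;
\item a \emph{bridge}, an undirected edge between distinct vertices in the same diagonal bigrading;
\item a \emph{cap}, which is attached to one vertex only, in a diagonal bigrading.
\end{itemize}
Such a graph is a path or a cycle. The $\omega$-arrows are modelled on those of \cite{DHST23}.

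Let $h(v)$ be $-r$ at the tail of an arrow of length $r$, $r$ at its head, and $0$ at a free end. Let $k(v)$ be $-1$ at the tail of an $\omega$-arrow, $1$ at its head, and $0$ otherwise. Starting at $v$, walk along the two kinds of attachment alternately, where a step along a free end or a cap stays at the same vertex. Record $h$ before each horizontal step and $k$ before each conjugate step. This gives an infinite sequence $\mathbf p(v)$ if the first step is horizontal, and $\mathbf q(v)$ if it is conjugate.

\begin{definition}\label{def:shape}
The graph is a \emph{shape} if
\begin{enumerate}
\item no two vertices have the same triple $(\gr(v),\mathbf p(v),\mathbf q(v))$, and
\item no swap or $\omega$-arrow leads from a vertex with $h=1$ to a vertex with $h=-1$.
\end{enumerate}
A \emph{coefficient system} on a shape consists of a nonzero finite-dimensional space $X_v$ at each vertex, an isomorphism $g$ along each edge, and an idempotent of $X_v$ at each cap. Traversing an edge backwards inverts $g$.
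\end{definition}

If a bridge joins $u$ and $v$, then $\mathbf q(u)=(0,\mathbf p(v))$ and $\mathbf q(v)=(0,\mathbf p(u))$. Hence $\mathbf p(u)\ne\mathbf p(v)$ by (1). The \emph{lower} end of the bridge is the one for which $\mathbf p$ is lexicographically smaller with respect to $\prec$.

A shape with a coefficient system defines a flat space $Z=\bigoplus X_v$ as follows. Put $X_v$ in bigrading $\gr(v)$ and filtration level $h(v)$, and let $d_r=g$ along arrows of length $r$. For $y\in X_v$ let
\[
\tau y=\begin{cases}gy&\text{if $v$ meets a swap,}\\ y+gy&\text{if $v$ is the tail of an $\omega$-arrow,}\\ y&\text{otherwise.}\end{cases}
\]
Condition (2) says exactly that $\phi\tau\phi=0$. The space $H(Z)$ is the sum of the $X_v$ at caps and bridges. At a cap, $E$ is the given idempotent. At a bridge with lower end $u$ and upper end $v$, it is
\begin{equation}\label{eq:bridge}
X_u\oplus X_v\to X_u\oplus X_v,\qquad(y,y')\mapsto(0,\,gy+y').
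\end{equation}

\subsection{The summands}
Using the isomorphisms $g$ to identify the spaces $X_v$, we see that the indecomposable coefficient systems are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Shape & Indecomposable coefficient systems\\
\hline
path with two free ends & the space $\F$\\
path with a free end and a cap & the space $\F$, with idempotent $0$ or $1$\\
cycle & an indecomposable invertible matrix\\
path with two caps & an indecomposable pair of idempotent matrices\\
\hline
\end{tabular}
\end{center}
Matrices are taken up to simultaneous conjugation. The third row is described by rational canonical form. The fourth is a special case of the four subspace problem, whose solution is classical \cite{Naz67}.

\begin{definition}\label{def:summands}
Let $Z$ be the flat space of a shape with an indecomposable coefficient system. The involutive complex $C(Z^\sharp)$ is an \emph{involutive snake complex} if the shape has a free end, and an \emph{involutive local system} if it has none. It is an \emph{involutive standard complex} if the shape has exactly one free end.
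\end{definition}

\begin{example}\label{ex:basic}
Take one vertex $x$ in bigrading $(0,0)$, with a free end and a cap. The idempotent $0$ gives the unknot. The idempotent $1$ attaches a square with $\iota a=a+x$ and $\iota x=x+e$, which is the figure-eight knot.

Next take a free end at $x_2$, a swap joining $x_2$ and $x_0$, an arrow $x_1\to x_0$ of length one, and a cap at $x_1$ with idempotent $0$. This is the right-handed trefoil, with $\partial x_1=Ux_0+Vx_2$.

Finally, take a free end at $x$, an $\omega$-arrow $p\to x$, arrows $p\to q$ and $q'\to t$ of length $n\ge2$, a swap joining $q$ and $q'$, and a cap at $t$ with idempotent $0$. The underlying complex is the sum of $\R$ and a square of side $n$, and these are tied together by $\iota p=p+x$.
\end{example}

\section{Classifying algebraic complexes}\label{sec:classify}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:algebraic}
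Up to $\approx$, every involutive complex is a direct sum of involutive snake complexes, involutive local systems and double squares, in a unique way. These complexes are indecomposable. The only equivalences among them are $Q(s)\approx Q(\bar s)$ and those given by isomorphisms of shapes with coefficient systems.
\end{theorem}

We first solve a matrix problem which contains the classification of flat spaces. We then reduce twisted spaces to flat ones.

\subsection{Refining filtrations}\label{sec:matrix}
The result of this subsection is a form of the known classification of representations of clans, or bundles of semichains \cite{NR73,CB89a,Bon91}. We include a proof because we need these particular normal forms, and we need them over $\F_2$.

Let $(W_x)$ be a family of spaces indexed by a set with an involution $*$. A \emph{gluing} of the family consists of maps $g_x\colon W_x\to W_{x^*}$ such that $g_{x^*}g_x=1$ if $x^*\ne x$, and $g_x^2=g_x$ if $x^*=x$.

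An \emph{alphabet} $\mathcal A$ consists of two sets $I,P$ with involutions, an arbitrary map $\pi\colon I\to P$, and a total order on each fibre $I_p=\pi^{-1}(p)$. A \emph{representation} consists of spaces $(W_p)_{p\in P}$ of finite total dimension, a filtration of each $W_p$ by $I_p$, a gluing of $(W_p)_{p\in P}$, and a gluing of the subquotients $(W^i)_{i\in I}$. Morphisms are filtered maps that commute with both gluings.

A \emph{diagram} is a finite set $\Delta$ with involutions $\alpha,\beta$ and a labelling $\ell\colon\Delta\to I$ such that
\[
\pi\ell(\alpha v)=(\pi\ell v)^*,\qquad\ell(\beta v)=(\ell v)^*.
\]
The \emph{word} of $v$ is $\w(v)=(\ell((\alpha\beta)^nv))_{n\ge0}$. If $\pi\ell u=\pi\ell v$, then the first letters at which $\w(u)$ and $\w(v)$ differ lie in one fibre, so the words can be compared lexicographically. A diagram is \emph{primitive} if each $v$ is determined by $(\w(v),\w(\alpha v))$. Equivalently, $v$ is determined by the function $\gamma\mapsto\ell(\gamma v)$ on the group generated by $\alpha$ and $\beta$.

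A two-element orbit of $\alpha$ is \emph{special} if $\pi\ell$ is constant on it. A two-element orbit of $\beta$ is \emph{special} if $\ell$ is constant on it. In a primitive diagram, the \emph{lower} point of a special $\alpha$-orbit is the point $u$ with smaller $\w(u)$. The lower point of a special $\beta$-orbit is the point $u$ with smaller $\w(\alpha u)$. Since $\w(u)=(\ell u,\w(\alpha\beta u))$, a tie in either case would contradict primitivity.

A \emph{coefficient system} on a primitive diagram is a family of nonzero finite-dimensional spaces $(X_v)$ with one gluing for $\alpha$ and one for $\beta$. Its \emph{model} is the representation $W_p=\bigoplus_{\pi\ell v=p}X_v$, in which $X_v$ has filtration level $\ell v$. The gluing of $(W_p)$ is the direct sum of the maps for $\alpha$, and that of $(W^i)$ is the direct sum of the maps for $\beta$, with one exception. On a special orbit with lower point $u$ and upper point $v$, we use the idempotent \eqref{eq:bridge}.

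\begin{proposition}\label{prop:matrix}
Every representation is isomorphic to the model of a primitive diagram with a coefficient system, and these data are unique up to isomorphism. The representation is indecomposable if and only if the diagram is connected and the coefficient system is indecomposable.
\end{proposition}

Only finitely many letters are involved in any given representation, so we may assume that $I$ and $P$ are finite. Define a new alphabet $T\mathcal A$ by
\[
\tilde P=I,\qquad\tilde I=\{(i,j):\pi j=(\pi i)^*\},\qquad(i,j)^*=(j,i),\qquad\tilde\pi(i,j)=i,
\]
with each fibre ordered by $j$. We construct from each representation $W$ of $\mathcal A$ a representation $TW$ of $T\mathcal A$. Its spaces are the $W^i$, with their given gluing. It remains to filter them and to glue the subquotients.

Let $(i,j)\in\tilde I$, $p=\pi i$ and $g=g_p$. Call $(i,j)$ \emph{backward} if $p=p^*$ and $j\prec i$. Put $M_{i,j}=F_i\cap g^{-1}F_j$, and define $M_{\prec i,j}$ and $M_{i,\prec j}$ similarly. The $j$th step of the filtration of $W^i$ is the image of
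\[
M_{i,j}\ \text{ if $(i,j)$ is not backward},\qquad F_i\cap gF_j\ \text{ if it is}.
\]
The steps increase with $j$, because $F_i\cap\im g\subset M_{i,i}$ when $g$ is idempotent. Denote the subquotients by $W^{(i,j)}$.

Suppose that $i\neq j$ and $(i,j)$ is not backward. The $i$th step of $W^j$ is the image of $F_j\cap gF_i=gM_{i,j}$, and the preceding step is the image of $gM_{\prec i,j}$. So the maps
\[
M_{i,j}\to W^{(i,j)},\ y\mapsto[y],\qquad M_{i,j}\to W^{(j,i)},\ y\mapsto[gy]
\]
are surjective, and both have kernel $M_{\prec i,j}+M_{i,\prec j}$. This gives an isomorphism $W^{(i,j)}\cong W^{(j,i)}$. If $i=j$, then $W^{(i,i)}=M_{i,i}/(N+gN)$ with $N=M_{\prec i,i}$, and $g$ induces an idempotent on this quotient. These maps are the second gluing of $TW$. The construction is functorial.

\begin{lemma}\label{lem:full}
Every morphism $\varphi\colon TW\to TW'$ is induced by a morphism $W\to W'$. In particular, $TW\cong TW'$ implies $W\cong W'$.
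\end{lemma}
\begin{proof}
From each two-element orbit in $\tilde I$ choose a pair $(i,j)$ that is not backward. Lift a basis of $W^{(i,j)}$ to vectors $y\in M_{i,j}$, and take all the $y$ and $gy$. For each $(i,i)\in\tilde I$, lift an eigenbasis of $W^{(i,i)}$ to eigenvectors $x\in M_{i,i}$ of $g$. These vectors project to bases of all the $W^{(i,j)}$. Hence they form bases of the $W_p$ adapted to the filtrations. We define $f$ on them.

For a pair $y,gy$, choose $y_1\in M'_{i,j}$ representing $\varphi[y]\in W'^i$. Since $\varphi$ respects the second gluing, $[gy_1]-\varphi[gy]$ lies in the step of $W'^j$ preceding $i$. So it equals $[gy_2]$ for some $y_2\in M'_{\prec i,j}$. Put $fy=y_1-y_2$ and $f(gy)=g(y_1-y_2)$.

For an eigenvector $x$, let $q\in\{g,1-g\}$ be the idempotent that kills it. Choose $x_1\in M'_{i,i}$ representing $\varphi[x]$. Then $qx_1\in N'+gN'$. Applying $q$ again gives $qx_1=qn$ for some $n\in N'$. Put $fx=x_1-n$.

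The map $f$ is filtered, commutes with the $g_p$, and induces $\varphi$ on each $W^i$. So it is a morphism, and it is invertible if $\varphi$ is.
\end{proof}

For a diagram $\Delta$, let $T\Delta$ be the same set with $\tilde\alpha=\beta$, $\tilde\beta=\alpha$ and $\tilde\ell(v)=(\ell v,\ell\alpha v)$. This is a bijection between diagrams over $\mathcal A$ and diagrams over $T\mathcal A$, with inverse given by $\ell=\tilde\pi\tilde\ell$. It preserves primitivity in both directions, and $\Delta$ and $T\Delta$ have the same coefficient systems.

\begin{lemma}\label{lem:models}
If $W$ is the model of $(\Delta,X)$, then $TW$ is the model of $(T\Delta,X)$.
\end{lemma}
\begin{proof}
The new filtrations and the new gluing can be computed on one $\alpha$-orbit at a time. In every case $X_v$ lands in level $(\ell v,\ell\alpha v)$. If $\ell v\ne\ell\alpha v$, the induced isomorphism is the given one. For a special orbit this follows from \eqref{eq:bridge}, because the lower point has the smaller label. If $\ell v=\ell\alpha v$, the induced idempotent is the original one.

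It remains to compare lower points. The second components of $\tilde\w(v)$ spell $\w(\alpha v)$, so the new words are ordered as the words $\w(\alpha v)$ are. Hence a special $\beta$-orbit keeps its lower point as an $\tilde\alpha$-orbit. A special $\tilde\beta$-orbit is an $\alpha$-orbit on which $\ell$ is constant. Its new lower point $u$ minimizes $\tilde\w(\beta u)$, hence $\w(\alpha\beta u)$, hence $\w(u)$. So it is also the old lower point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
The functor $T$ preserves total dimension. It increases the number of nonzero spaces, unless each of them has only one nonzero subquotient. So some $T^nW$ has the latter property. Such a representation is the model of the diagram formed by the letters with nonzero subquotient, and this diagram is primitive. By Lemma~\ref{lem:models}, $T^nW\cong T^nW'$ for a model $W'$. Lemma~\ref{lem:full} gives $W\cong W'$.

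The label of $v$ in $T^n\Delta$ determines $\ell(\gamma v)$ for every subword $\gamma$ of an alternating word of length $n$ in $\alpha,\beta$. So if $\Delta$ is primitive, the map $\pi\ell$ of $T^n\Delta$ is injective for large $n$. The diagram and its coefficient system can then be read off from $T^nW$. This proves uniqueness.

Finally, a direct sum of two models is the model obtained by taking the union of the diagrams, identifying points with the same pair of words, and adding the coefficient systems. The last claim therefore follows from uniqueness.
\end{proof}

\begin{corollary}\label{cor:flat}
The construction of Section~\ref{sec:shapes} is a bijection from isomorphism classes of shapes with indecomposable coefficient systems to isomorphism classes of indecomposable flat spaces.
\end{corollary}
\begin{proof}
Let $P$ have two elements $(s,\mathsf h)$ and $(s,\mathsf c)$ for each bigrading $s$, exchanged by $*$. The fibre over $(s,\mathsf h)$ is $(\Z,\prec)$. Its letter $0$ is fixed, and for $r\geq1$ its letter $-r$ is paired with the letter $r$ over $(s+(2r-1,-1),\mathsf h)$. For $s\ne\bar s$, the fibre over $(s,\mathsf c)$ is one letter $0$, paired with the letter over $(\bar s,\mathsf c)$. For $s=\bar s$ it is $\{1\prec0\prec-1\}$, with $0$ fixed and $\pm1$ paired.

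Use the first gluing to identify $W_{(s,\mathsf h)}$ and $W_{(s,\mathsf c)}$ with one space $Z_s$. For diagonal $s$, an involution $\tau$ of $Z_s$ is the same as a filtration $\im(1+\tau)\subset\ker(1+\tau)\subset Z_s$ with an isomorphism between its outer subquotients. So flat spaces are the representations in which $\phi\tau\phi=0$ and the idempotents at the horizontal letters $0$ vanish.

In a diagram over this alphabet $\alpha$ has no fixed points. Regard its orbits as vertices and the orbits of $\beta$ as attachments. The vanishing condition says that every point with horizontal label $0$ is fixed by $\beta$ and carries the zero idempotent. These points are the free ends. The other fixed points of $\beta$ are the caps, and the special orbits are the bridges. The two words at a vertex carry the same information as $(\gr,\mathbf p,\mathbf q)$, so primitivity is condition (1) of Definition~\ref{def:shape}. The model is the flat space of Section~\ref{sec:shapes}, and Proposition~\ref{prop:matrix} applies.
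\end{proof}

\subsection{Removing the squares}

\begin{lemma}\label{lem:double}
A twisted space $W$ with $\iota\varsigma\ne\varsigma$ has a direct summand $\widehat{Q(s)}$.
\end{lemma}
\begin{proof}
Choose $a\in W_s$ with $\iota\varsigma a\ne\varsigma a$. On $\im\varsigma$ we have $\iota^2=1$, so the only possible eigenvalue of $\iota$ there is $1$. Hence $\varsigma a$ and $\iota\varsigma a$ are linearly independent. It follows that $a$ and $\iota a$ generate a free module $Q$ of rank two over $\F[\phi,\psi]/(\phi^2,\psi^2)$, whose socle is spanned by $\varsigma a$ and $\iota\varsigma a$. With its short paired structure, $Q$ is a copy of $\widehat{Q(s)}$.

Choose a functional $\lambda$ supported on $W_s$ with $\lambda(\varsigma a)=1$ and $\lambda(\iota\varsigma a)=0$. The graded map
\[
r(w)=\lambda(\varsigma w)\,a+\lambda(\psi w)\,\phi a+\lambda(\phi w)\,\psi a+\lambda(w)\,\varsigma a
\]
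commutes with $\phi$ and $\psi$, and hence with $\iota^2$. So $\rho=r+\iota r\iota^{-1}\colon W\to Q$ commutes with $\phi$, $\psi$ and $\iota$. It is the identity on the socle of $Q$, so $\rho|_Q$ is invertible. By Lemma~\ref{lem:short}, both $\rho$ and the inclusion of $Q$ are morphisms of twisted spaces. Thus $Q$ is a summand.
\end{proof}

\begin{lemma}\label{lem:untwist}
The assignment $Z\mapsto Z^\sharp$ is a well-defined bijection from isomorphism classes of flat spaces to isomorphism classes of twisted spaces with $\iota\varsigma=\varsigma$. It preserves direct sums.
\end{lemma}
\begin{proof}
Let $W$ satisfy $\iota\varsigma=\varsigma$, and put $\omega=1+\iota$. Then
\begin{equation}\label{eq:semidihedral}
\omega^2=\varsigma=\phi\iota\phi=\phi\omega\phi,\qquad\omega^3=0.
\end{equation}
Let $A=\im\varsigma$ and $J=\ker\varsigma$. The graded subspace $A$ is fixed pointwise by $\iota$, so it lies in diagonal bigradings.

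\smallskip
\emph{Step 1: a flat space $W^\flat$.} Choose a graded map $j\colon A\to W$ with $\varsigma j=1$, and a graded projection $\eta\colon W\to A$. Consider
\[
A^4\xrightarrow{\ (j,\ \phi j,\ \iota\phi j,\ 1)\ }W\xrightarrow{\ (\varsigma,\ \eta\phi\iota,\ \eta\phi,\ \eta)\ }A^4 .
\]
By \eqref{eq:semidihedral}, and because $\eta$ vanishes off the diagonal, the composite differs from the identity matrix only in one off-diagonal entry $\eta j$. So $W=Q_j\oplus Z_\eta$, where $Q_j$ is the image of the first map and $Z_\eta$ is the kernel of the second. Both are $\phi$-invariant, and $\ker\phi=\im\phi$ on $Q_j$. By Lemma~\ref{lem:short}, this is a direct sum of paired spaces in which $Q_j$ is short.

For $z\in Z_\eta$ put $\tau z=\iota z+\eta\iota z$. This lies in $Z_\eta$, since $\phi\iota^2=\phi$ and the first three components of the second map kill $A$. Since $Z_\eta\subset J$, we have $\tau^2=1$ and $\phi\tau\phi=0$.

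The subspace $J\cap Q_j=\phi jA\oplus\iota\phi jA\oplus A$ is $\iota$-invariant, and we have maps of spaces with involution
\begin{equation}\label{eq:compare}
Z_\eta\longrightarrow J/A\longrightarrow J/(J\cap Q_j)=W/Q_j .
\end{equation}
The composite is an isomorphism of paired spaces. Both maps induce isomorphisms on $H$, because $\iota$ exchanges $\phi jA$ and $\iota\phi jA$.

Decompose each diagonal $W_s$ into Jordan blocks of $\omega$, which have size at most three. A basis of $H(J/A)$ is given by the blocks of size one and the middle vectors of the blocks of size three. So $H(J/A)$ is the direct sum of the image of $\ker\omega$ and the image of $\im\omega$. Let $E$ be the projection onto the latter. It involves no choices.

Transporting $E$ along \eqref{eq:compare} makes $Z_\eta$ and $W/Q_j$ isomorphic flat spaces. The first does not depend on $j$, and the second does not depend on $\eta$. So their isomorphism class $W^\flat$ depends only on $W$.

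\smallskip
\emph{Step 2: $(Z^\sharp)^\flat\cong Z$ for every choice of $x,\xi$.} Identify $A$ with $eA$. Take $j=a$, and let $\eta$ be the coordinate projection. Then $Z_\eta=Z$, with its original involution. The image of the original idempotent is represented by $xA\subset\im\omega$. Its kernel is represented by $\ker(1+\tau)\cap\ker\xi\subset\ker\omega$. So the two idempotents agree.

\smallskip
\emph{Step 3: every $W$ has the form $Z^\sharp$.} The image of $\omega j$ lies in $J$ and in diagonal bigradings. Replacing $j$ by $j+\omega j\eta\omega j$ replaces $\omega j$ by $\omega j+\eta\omega j$. So we may assume that $\omega jA\subset Z_\eta$. For any such pair $(j,\eta)$, let $e$ be the inclusion of $A$ and put
\[
a=j,\quad b=\phi j,\quad c=\iota\phi j,\quad x=\omega j,\quad\xi=\eta\iota|_{Z_\eta}.
\]
Then \eqref{eq:sharp} holds. The relation $\iota x=x+e$ gives $\tau x=x$ and $\xi x=1$. The relation $\iota^2=1$ on $Z_\eta$ gives $\xi\tau=\xi$. Thus $W=Z_\eta^\sharp$, for the idempotent induced by $x\xi$.

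\smallskip
\emph{Step 4: $Z^\sharp$ does not depend on $x,\xi$.} Identify $A$ with $\im E$ by means of $x$. Any other choice in \eqref{eq:xxi} then has the form
\[
x'=x+(1+\tau)u,\qquad\xi'=\xi+t(1+\tau)
\]
for graded maps $u\colon A\to Z$ and $t\colon Z\to A$. We may change one map at a time. Let $W$ be built from $(x,\xi)$, with $\eta$ as in Step 2.

To change $x$, take $j=a+u+x\xi u$. Then $\omega j=x'$, so Step 3 presents $W$ as the space built from $(x',\xi)$.

To change $\xi$, define $\theta\colon Z\to W$ by
\[
\theta z=z+e\,tz+c\,t\phi z+b\,t\phi\tau z .
\]
This commutes with $\phi$, because $\phi\tau\phi=0$. By Lemma~\ref{lem:short} it is the graph of a morphism from $Z$ to the squares, so it embeds $Z$ as a summand of the paired space $W$. From \eqref{eq:sharp} we get $\iota\theta=\theta\tau+e\xi'$. Let $\eta'=\eta+t\circ\mathrm{pr}_Z$. Then $\eta'\theta=0$, and it follows that $\theta Z=Z_{\eta'}$. Finally, $j=a+xtx$ satisfies $\omega j=x+etx=\theta x$, since $t\phi x=0$ for grading reasons. So Step 3, applied to $(j,\eta')$, presents $W$ as the space built from $(x,\xi')$.

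\smallskip
The assignment is well defined by Step 4, injective by Steps 1 and 2, and surjective by Step 3. It preserves direct sums by construction.
\end{proof}

\subsection{Existence and uniqueness of the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
By Lemma~\ref{lem:dictionary} we may work with twisted spaces. Their endomorphism algebras are finite-dimensional, and the image of an idempotent endomorphism is again a twisted space. So indecomposable twisted spaces have local endomorphism algebras. By the Krull--Schmidt theorem, every twisted space is a direct sum of indecomposables in a unique way.

The space $\widehat{Q(s)}$ is indecomposable, because every nonzero summand meets the socle $\langle e,e'\rangle$, which is indecomposable as a graded space with the action of $\iota$. The socle also determines $\{s,\bar s\}$, and using $a'$ as the generator shows that $Q(s)\approx Q(\bar s)$. Double squares have $\iota\varsigma\ne\varsigma$, and by Lemma~\ref{lem:double} they are the only such indecomposables. By Lemma~\ref{lem:untwist}, the other indecomposables correspond bijectively to indecomposable flat spaces. These are listed in Corollary~\ref{cor:flat}.
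\end{proof}

\subsection{Commuting up to homotopy}
We now improve the lifts of Lemma~\ref{lem:dictionary}.

\begin{proposition}\label{prop:exact}
Let $C,C'$ be the reductions modulo $UV$ of two $\iota_K$-complexes, and let $g\colon\hat C\to\hat C'$ be a morphism of twisted spaces.
\begin{enumerate}
\item There is a lift $f$ of $g$ which is homotopic to $\iota'f\iota^{-1}$ modulo $U$, and also modulo $V$.
\item If there is no $d$ such that $\hat C_{(d,d)}$ and $\hat C'_{(d+1,d+1)}$ are both nonzero, then there is a lift with $f\iota\simeq\iota'f$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that $\sigma f=\iota'f\iota^{-1}$ is an involution on homotopy classes of chain maps $C\to C'$. Lift $f$ to a module map $\tilde f$ over $\F[U,V]$. Then $\partial\tilde f+\tilde f\partial=UV\kappa$ for a chain map $\kappa$ of degree $(1,1)$. Differentiating and reducing modulo $UV$ gives $\Phi f+f\Phi\simeq V\kappa$ and $\Psi f+f\Psi\simeq U\kappa$. Differentiating $\partial\kappa=\kappa\partial$ gives $\Phi\kappa\simeq\kappa\Phi$. Therefore
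\[
\Phi\Psi f+f\Phi\Psi\simeq U\Phi\kappa+V\kappa\Psi\simeq\kappa(U\Phi+V\Psi).
\]
The map $U\Phi+V\Psi$ is null-homotopic, by the homotopy that multiplies each basis element by the integer $\frac12(\gr_U-\gr_V)$. So $\iota'^2f\simeq f\iota^2$, as required.

Let $N$ be the space of homotopy classes with zero reduction. Let $N_U$ and $N_V$ consist of the classes that have a representative with entries in $(U)$ and in $(V)$ respectively. Since $(U,V)=(U)\oplus(V)$ in $\R$, we have $N=N_U+N_V$. Put $N_0=N_U\cap N_V$. Then $N/N_0$ is a direct sum of two subspaces exchanged by $\sigma$, so each of its invariant elements has the form $n+\sigma n$. For any lift $f$ of $g$, the class $f+\sigma f$ is an invariant element of $N$. After adding a suitable $n$ to $f$, we get $f+\sigma f\in N_0$. This proves (1).

For (2), it suffices by the same argument to write $N_0$ as a direct sum of two subspaces exchanged by $\sigma$. Let $M$ be the space of linear maps $\hat C\to\hat C'$ of degree $(1,1)$. Let $M_U\subset M$ consist of the maps that lift to chain maps $C/V\to C'/V$, and define $M_V$ symmetrically. Conjugation $\sigma$ acts on $M$ and exchanges $M_U$ and $M_V$.

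Given $h\in M$, lift it to a module map $\tilde h$ and write $\partial\tilde h+\tilde h\partial=n_U+n_V$, with entries in $(U)$ and $(V)$. The class $[n_U]=[n_V]\in N_0$ does not depend on the lift, and every element of $N_0$ arises in this way. The class vanishes if $h$ lies in $M_U$ or $M_V$. Conversely, if $n_U=\partial k+k\partial$, then $\hat k\in M_V$ and $h+\hat k\in M_U$. So there is an equivariant isomorphism
\[
N_0\cong M/(M_U+\sigma M_U).
\]
It remains to find a splitting $M=M_+\oplus M_-$ whose summands are exchanged by $\sigma$, such that $M_U$ is the sum of its intersections with $M_+$ and $M_-$.

We may treat one pair of indecomposable summands of $\hat C$ and $\hat C'$ at a time. If either is a double square, its two squares give the splitting. Otherwise both have the form $Z^\sharp$. Divide them into homogeneous \emph{pieces}: the spaces $X_v$, and the graded parts of $aA,bA,cA,eA$. Then $M$ is the sum of the spaces $\Hom(X,X')$ over pieces with $\gr X'=\gr X+(1,1)$. By hypothesis all these pieces lie off the diagonal, where $\iota$ exchanges pieces in pairs. So $\sigma$ exchanges the summands of $M$ in pairs.

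The paired spaces are direct sums of single pieces and of horizontal arrows between two pieces, and $M_U$ splits accordingly. By the $\gr_V$ grading, each of the resulting parts of $M_U$ involves at most two summands of $M$. If it involves two, they are $\Hom(X,X')$ and $\Hom(Y,Y')$ for arrows $X\to Y$ and $X'\to Y'$, and we call them \emph{partners}.

Form a graph on the summands of $M$, with edges for partners and for $\sigma$. Its components are paths and cycles in which the two kinds of edge alternate. A partner edge changes the parity of $\gr_V X$. A $\sigma$-edge does not, because $\gr_U\equiv\gr_V\pmod 2$. So each cycle has an even number of edges of each kind. We can therefore assign signs to the summands so that partners agree and $\sigma$ reverses the sign. This gives $M_\pm$.
\end{proof}

\section{Topological applications}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
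The pair $(\CFK_{\R}(Y,K,\mathfrak s),\iota_K)$ is the reduction of an $\iota_K$-complex, so it is an involutive complex. Apply Theorem~\ref{thm:algebraic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $C$ be the complex. Let $\mathcal E$ be the algebra of chain maps $C\to C$ that commute with $\iota_K$ in the sense required by either part of the theorem. It is finite-dimensional, and by Proposition~\ref{prop:exact} it surjects onto the endomorphism algebra of the twisted space $\hat C$. Complete sets of orthogonal idempotents lift along surjections of finite-dimensional algebras. Lifting the projections onto the summands of $\hat C$ gives the required splitting. The last assertion is Proposition~\ref{prop:exact}(2) applied to an isomorphism.
\end{proof}

We recall the group of Kang and Park \cite[Section 2]{KP22} in our language. After arrows of length $0$ are cancelled, a horizontal almost $\iota_K$-complex is a complex $D$ over $\F[U]$ with $U^{-1}D\simeq\F[U,U^{-1}]$, together with a twisted structure on $\hat D$ for which $\psi$ lifts to a chain map. Two of them are \emph{almost locally equivalent} if there are chain maps in both directions that commute with $\hat\iota$ and become homotopy equivalences when $U$ is inverted. The classes form the group $\mathfrak I^U_K$. The class of $(\CFK_{\R}(S^3,K)/V,\hat\iota_K)$ is a concordance invariant of $K$, by \cite[Theorem 1.5]{Zem19} and \cite[Section 2]{KP22}.

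\begin{proof}[Proof of Corollary~\ref{cor:S3}]
Let $W=\hat D$ for a horizontal almost $\iota_K$-complex $D$. The dimension of $W^0$ is one, and it equals the total number of free ends among the summands of $W$. So exactly one summand $S$ is a snake, and it is standard. The defining conditions pass from $W$ to $S$. By Lemma~\ref{lem:lift}, the inclusion and the projection give an almost local equivalence.

For uniqueness we use the usual argument for minimal local representatives; compare \cite{HHL21,Lip26}. Suppose that standard summands $S$ and $S'$ are almost locally equivalent. The composite $S\to S'\to S$ comes from a nonzero graded endomorphism of $H_*/\text{torsion}\cong\F[U]$, so it is invertible on $S^0$. It is therefore not nilpotent. As $\End(S)$ is local and finite-dimensional, it is invertible. Hence $S$ is a summand of the indecomposable space $S'$, and $S\cong S'$.
\end{proof}

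The standard complex of \cite{DHST21} is the snake summand of the complex underlying $S_1$, so $S_1$ determines it. The new invariant is strictly finer, since it separates the figure-eight knot from the unknot (Example~\ref{ex:basic}).

\section{Connection with representation theory}\label{sec:rep}

Complexes over a nodal ring were reduced to a matrix problem by Burban and Drozd \cite{BD04}. Our proof of Proposition~\ref{prop:matrix} by repeated refinement is in the spirit of the functorial filtrations of Gelfand and Ponomarev \cite{GP68}. If the conjugate letters in Corollary~\ref{cor:flat} are replaced by letters for vertical arrows, then no special orbits occur, and one recovers the snake complexes and local systems of \cite{Pop23}. For closed $3$-manifolds the involution squares to the identity. The corresponding almost $\iota$-complexes were studied up to local equivalence in \cite{DHST23}, and described by immersed curves in \cite{Ros20}.

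What distinguishes knots is Sarkar's map. Together with $\phi^2=0$, the relations \eqref{eq:semidihedral} define the smallest semidihedral algebra, modulo its socle. Modules over semidihedral algebras were classified by Bondarenko and Drozd \cite{BD77} and by Crawley-Boevey \cite{CB89b}, and the idea of trading such relations for an idempotent comes from that work. Lemma~\ref{lem:untwist} carries it out in the presence of the bigrading and of arrows of all lengths. This idempotent is the source of the bridges and of the pairs of idempotent matrices, neither of which appears in the non-equivariant theory.

\section{A wild family of \texorpdfstring{$\iota_K$}{iota K}-complexes}\label{sec:examples}

We use the classical encoding of a pair of matrices by five subspaces. Let $M=\F^n\oplus\F^n$. Let $M_0=\F^n\oplus0$ and $M_1=0\oplus\F^n$, and let $M_2,M_3,M_4$ be the graphs of $1,A,B$. Define $M'_d$ in the same way from $(A',B')$. The automorphisms of $M$ that carry each $M_d$ to $M_d'$ are exactly the maps $G\oplus G$ with $GA=A'G$ and $GB=B'G$. Fix the complements $M_1^c=M_0$ and $M_d^c=M_1$ for $d\ne1$.

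\subsection{The complex \texorpdfstring{$C(A,B)$}{C(A,B)}}
For $0\le d\le4$ put $k_d=20-4d$. Let $C(A,B)$ be the free $\F[U,V]$-module on copies $x_d(M),y_d(M),z_d(M)$ of $M$. Let $\partial y_d=\partial z_d=0$ and
\[
\partial x_d(m)=U^ky_d(m)+V^kz_d(m),\qquad k=\begin{cases}k_d&m\in M_d,\\ k_d-2&m\in M_d^c.\end{cases}
\]
Place $x_d$ in bigrading $(d,d)$. Then $y_d(m)$ lies in $(d-1+2k,d-1)$, and $z_d(m)$ lies in the conjugate bigrading. Write $\partial x_d=\partial_Ux_d+\partial_Vx_d$ for the two terms, and put $x_5=0$. Define a skew map by
\[
\iota x_d=x_d+\partial_Ux_{d+1},\qquad\iota y_d=z_d,\qquad\iota z_d=y_d .
\]
It is a chain map, and $\iota^2x_d=x_d+\partial x_{d+1}$. So $\iota^2\simeq1$, by the homotopy that sends $x_d$ to $x_{d+1}$ and kills $y_d$ and $z_d$. All exponents in $\partial$ are even, so $\Phi=\Psi=0$. Thus $C(A,B)$ is an $\iota_K$-complex.

\begin{lemma}\label{lem:wild}
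If the reductions $C,C'$ of $C(A,B)$ and $C(A',B')$ modulo $UV$ are equivariantly homotopy equivalent, then $(A,B)$ and $(A',B')$ are simultaneously conjugate.
\end{lemma}
\begin{proof}
Let $f\colon C\to C'$ be a chain isomorphism with
\begin{equation}\label{eq:homotopy}
f(1+\iota)+(1+\iota')f=\partial H+H\partial .
\end{equation}
Inspecting bigradings gives
\begin{equation}\label{eq:degree}
C'_{(d,d)}=x_d(M)\oplus\partial_Ux_{d+1}(M)\oplus\partial_Vx_{d+1}(M).
\end{equation}
Let $g_dm$ be the first coordinate of $fx_d(m)$. The isomorphism $\hat f$ preserves the filtrations, and $F_{-k_d}\hat C_{(d,d)}=x_d(M_d)$. So $g_d$ is invertible and $g_dM_d=M'_d$.

Fix $d\le3$, and let $\lambda\colon C'_{(d,d)}\to M$ be the sum of the last two coordinates in \eqref{eq:degree}. We evaluate \eqref{eq:homotopy} on $x_d(m)$ and apply $\lambda$ to each term.
\begin{itemize}
\item We have $f\partial x_{d+1}(m)=\partial fx_{d+1}(m)=\partial x_{d+1}(g_{d+1}m)$. The parts divisible by $U$ give $f\partial_Ux_{d+1}(m)=\partial_Ux_{d+1}(g_{d+1}m)$. So the first term contributes $g_{d+1}m$.
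\item The map $\lambda(1+\iota')$ is the first coordinate in \eqref{eq:degree}. So the second term contributes $g_dm$.
\item The boundaries in $C'_{(d,d)}$ form the space $\partial x_{d+1}(M)$, which $\lambda$ kills.
\item The element $H\partial x_d(m)$ lies in $(U^{k_d-2},V^{k_d-2})C'$. All exponents in \eqref{eq:degree} are at most $k_{d+1}<k_d-2$, so this element is zero.
\end{itemize}
Hence $g_0=\dots=g_4$, and this automorphism carries each $M_d$ to $M'_d$.
\end{proof}

\subsection{The complex \texorpdfstring{$D(A,B)$}{D(A,B)}}
It remains to correct the homology. Let $\square$ be the complex with generators $a,b,c,e$, where $\gr(a)=(0,0)$ and
\[
\partial a=U^{100}b+V^{100}c,\qquad\partial b=V^{100}e,\qquad\partial c=U^{100}e .
\]
Let $\rho$ be the skew map that fixes $a,e$ and exchanges $b,c$. Define
\[
D(A,B)=\F[U,V]\oplus\bigl(C(A,B)\otimes\square\bigr).
\]
Its involution fixes the generator of the first summand and is $\iota\otimes\rho$ on the second.

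\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Again $\Phi=\Psi=0$ and $\iota^2\simeq1$, so $D(A,B)$ is an $\iota_K$-complex. The complex $\square$ becomes contractible when either variable is inverted, so $D(A,B)$ has the homology of a knot in $S^3$. Choosing bases of $M_d$ and $M_d^c$ separately for each $d$ proves (1).

If $G$ conjugates $(A,B)$ to $(A',B')$, then $G\oplus G$ induces an isomorphism $D(A,B)\to D(A',B')$ that commutes with the involutions.

For the converse, note that the generators of $C(A,B)\otimes e$ have both gradings at least $197$, while every other generator of $D(A,B)$ has one grading at most $39$. So $C(A,B)\otimes e$ is the submodule generated by the homogeneous elements with both gradings at least $100$. The same holds modulo $UV$. These submodules are preserved by chain maps, by the involutions and by homotopies. An equivariant homotopy equivalence between the reductions of $D(A,B)$ and $D(A',B')$ therefore restricts to one between the reductions of $C(A,B)$ and $C(A',B')$. Lemma~\ref{lem:wild} completes the proof.
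\end{proof}

\begin{thebibliography}{DHST23}

\bibitem[Bon91]{Bon91} V. M. Bondarenko. Representations of bundles of semichained sets and their applications. \emph{Algebra i Analiz} 3 (1991).

\bibitem[BD77]{BD77} V. M. Bondarenko and Yu. A. Drozd. The representation type of finite groups. \emph{Zap. Nauchn. Sem. LOMI} 71 (1977).

\bibitem[BD04]{BD04} I. Burban and Yu. Drozd. Derived categories of nodal algebras. \emph{J. Algebra} 272 (2004).

\bibitem[CB89a]{CB89a} W. Crawley-Boevey. Functorial filtrations II: clans and the Gelfand problem. \emph{J. London Math. Soc.} 40 (1989).

\bibitem[CB89b]{CB89b} W. Crawley-Boevey. Functorial filtrations III: semidihedral algebras. \emph{J. London Math. Soc.} 40 (1989).

\bibitem[DHST21]{DHST21} I. Dai, J. Hom, M. Stoffregen and L. Truong. More concordance homomorphisms from knot Floer homology. \emph{Geom. Topol.} 25 (2021).

\bibitem[DHST23]{DHST23} I. Dai, J. Hom, M. Stoffregen and L. Truong. An infinite-rank summand of the homology cobordism group. \emph{Duke Math. J.} 172 (2023).

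\bibitem[GP68]{GP68} I. M. Gelfand and V. A. Ponomarev. Indecomposable representations of the Lorentz group. \emph{Russian Math. Surveys} 23 (1968).

\bibitem[GK24]{GK24} G. Guth and S. Kang. Invariant splitting principles for the Lipshitz--Ozsv\'ath--Thurston correspondence. arXiv:2404.06618.

\bibitem[Han23]{Han23} J. Hanselman. Knot Floer homology as immersed curves. arXiv:2305.16271.

\bibitem[HRW24]{HRW24} J. Hanselman, J. Rasmussen and L. Watson. Bordered Floer homology for manifolds with torus boundary via immersed curves. \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem[HHL21]{HHL21} K. Hendricks, J. Hom and T. Lidman. Applications of involutive Heegaard Floer homology. \emph{J. Inst. Math. Jussieu} 20 (2021).

\bibitem[HM17]{HM17} K. Hendricks and C. Manolescu. Involutive Heegaard Floer homology. \emph{Duke Math. J.} 166 (2017).

\bibitem[HKPS22]{HKPS22} J. Hom, S. Kang, J. Park and M. Stoffregen. Linear independence of rationally slice knots. \emph{Geom. Topol.} 26 (2022).

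\bibitem[KP22]{KP22} S. Kang and J. Park. Torsion in the knot concordance group and cabling. arXiv:2207.11870.

\bibitem[KWZ23]{KWZ23} A. Kotelskiy, L. Watson and C. Zibrowius. A mnemonic for the Lipshitz--Ozsv\'ath--Thurston correspondence. \emph{Algebr. Geom. Topol.} 23 (2023).

\bibitem[Lip26]{Lip26} R. Lipshitz. On Khovanov local equivalence groups. arXiv:2610.37595.

\bibitem[Naz67]{Naz67} L. A. Nazarova. Representations of a tetrad. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 31 (1967).

\bibitem[NR73]{NR73} L. A. Nazarova and A. V. Roiter. A problem of I. M. Gelfand. \emph{Funct. Anal. Appl.} 7 (1973).

\bibitem[OS04]{OS04} P. Ozsv\'ath and Z. Szab\'o. Holomorphic disks and knot invariants. \emph{Adv. Math.} 186 (2004).

\bibitem[Pet13]{Pet13} I. Petkova. Cables of thin knots and bordered Heegaard Floer homology. \emph{Quantum Topol.} 4 (2013).

\bibitem[Pop23]{Pop23} D. Popovi\'c. Link Floer homology splits into snake complexes and local systems. arXiv:2306.05546.

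\bibitem[Ras03]{Ras03} J. Rasmussen. \emph{Floer homology and knot complements}. PhD thesis, Harvard University, 2003.

\bibitem[Ros20]{Ros20} D. Rostovtsev. Almost $\iota$-complexes as immersed curves. arXiv:2012.07189.

\bibitem[Sar15]{Sar15} S. Sarkar. Moving basepoints and the induced automorphisms of link Floer homology. \emph{Algebr. Geom. Topol.} 15 (2015).

\bibitem[Zem17]{Zem17} I. Zemke. Quasistabilization and basepoint moving maps in link Floer homology. \emph{Algebr. Geom. Topol.} 17 (2017).

\bibitem[Zem19]{Zem19} I. Zemke. Connected sums and involutive knot Floer homology. \emph{Proc. London Math. Soc.} 119 (2019).

\end{thebibliography}

\end{document}
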